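\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\title{Everywhere Equivalent 3-Braids via Integer Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stoimenow classified the closed 3-braid diagrams in which every single crossing
change produces the same link. We give a short proof of his theorem, based on two
identities for matrices in $SL_2(\Z)$. It needs no computer calculation.
\end{abstract}

\section{Introduction}

When is the result of changing one crossing in a link diagram independent of the
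crossing chosen? Following K.~Taniyama, a diagram with this property is called
\emph{everywhere equivalent}. Stoimenow studied the case in which every change
gives the unknot in~\cite{triv}, and the general notion in~\cite{evrdiff}. He then
settled the question for closed 3-braids~\cite[Theorem~1.1]{St}.

Such a diagram is given by a word in $\s_1^{\pm1},\s_2^{\pm1}$. By the
\emph{symmetries} of words we mean cyclic permutation, inversion, the reflection
$\s_i\leftrightarrow\s_i^{-1}$ and the flip $\s_1\leftrightarrow\s_2$. As
in~\cite{St}, links are oriented. Stoimenow's theorem is the equivalence of (a)
and (c) below. We insert (b) because it is all that our proof uses.

\begin{theo}\label{main}
For a $3$-braid word $\beta$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] The closed braid diagram $\hat\beta$ is everywhere equivalent.
\item[\rm(b)] All diagrams obtained from $\hat\beta$ by one crossing change have
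the same Jones polynomial.
\item[\rm(c)] Up to symmetries, $\beta$ belongs to one of these families:
\begin{itemize}
\item[\rm1)] the five words $(\s_1\s_2^{-1})^k$,
$(\s_1\s_2\s_1^{-1}\s_2^{-1})^k$ $(k=1,2)$ and $\s_1\s_2^{-1}\s_1^{-2}\s_2^2$;
\item[\rm2)] the positive words, including the empty one, that represent a power
of the full twist $\Delta^2$;
\item[\rm3)] the words $(\s_1^l\s_2^l)^k$ with $k,l\ge1$;
\item[\rm4)] the words $\s_1^k$ with $k\ge1$.
\end{itemize}
\end{itemize}
\end{theo}

The proof in~\cite{St}, the only earlier one we know, has two long parts. For
words with letters of both signs it combines the Morton--Williams--Franks
inequality, a theorem on skein polynomials of 3-braids, computer algebra, a
computer search and Garside's algorithm. For positive words it is an induction
with many cases, which relies on adequacy and on work of Bae and Morton on the
Kauffman bracket.

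We replace both parts by one calculation. Evaluate the Burau matrix at $t=-1$,
and follow it as the word is rotated one syllable at a time. Condition (b) says
that its lower left entry, multiplied by the sign of the first syllable, stays
equal to one integer $q$. For a positive word, $q=0$ gives family~2 and $q\ne0$
gives family~3. For a word with both signs, $q$ must be $1$ or $3$, and an
eigenvalue of the matrix then leaves room for only five words. Apart from basic
properties of the Jones polynomial, we quote just two classical facts,
\eqref{jones} and~\eqref{kernel}.

From~\cite{St} we keep the division according to signs, the passage from the
Jones polynomial to the Burau trace, the observation that two exponent sums
differing by $4$ impose a strong restriction, and the argument that central words
are everywhere equivalent. The matrix calculation comes from the classical theory
of binary quadratic forms. The identities~\eqref{sum} and~\eqref{square} are
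Gauss's relations between neighbouring forms, which can also be read off Conway's
topograph, and Lemma~\ref{global} adapts the usual expression of a unit as a
product of complete quotients; see~\cite{Buell,Conway}. Quadratic forms were
related to the Jones polynomial of closed 3-braids, for a different purpose, by
Datta~\cite{Datta}. What we add is the application of these tools to crossing
changes.

Section~\ref{prelim} contains the easy direction of the theorem and the two
identities. Section~\ref{nonpos} treats words with both signs, and
Section~\ref{pos} positive words.

\section{Preliminaries}\label{prelim}

\subsection{Braid groups and words}

Let $B_3=\langle\s_1,\s_2\mid\s_1\s_2\s_1=\s_2\s_1\s_2\rangle$ and
$\Delta=\s_1\s_2\s_1$. Conjugation by $\Delta$ is the flip, and $\Delta^2$ is
central. We write $[\beta]$ for the exponent sum of $\beta$. To \emph{switch} a
letter is to replace it by its inverse, and $\beta'$ always denotes a word
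obtained from $\beta$ by one switch. Thus $[\beta']=[\beta]\pm2$.

Cyclic permutation and the flip preserve the link $\hat\beta$. Reflection takes it
to its mirror image, and inversion to its mirror image with all orientations
reversed. The last two operations replace the Jones polynomial $V(t)$ by
$V(t^{-1})$. Hence the symmetries preserve each of the conditions (a) and (b).

A word is \emph{positive} if it contains no $\s_i^{-1}$. As in~\cite{St}, we
reserve \emph{non-positive} for words with letters of both signs. Up to
reflection, every word is of one of these two kinds.

Suppose that $\beta$ is cyclically reduced and involves both generators. After a
cyclic permutation,
\begin{equation}\label{word}
\beta=\s_1^{p_1}\s_2^{p_2}\cdots\s_1^{p_{n-1}}\s_2^{p_n},
\qquad n\ge2\text{ even},\quad p_i\ne0 .
\end{equation}
The $n$ powers are the \emph{syllables} of $\beta$, and $(p_1,\dots,p_n)$ is its
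\emph{exponent vector}. We read its subscripts modulo $n$, and let $\e_i=\pm1$ be
the sign of $p_i$. A cyclic shift of the exponent vector changes $\beta$ only by
cyclic permutation and possibly a flip.

\subsection{Burau representation and Jones polynomial}

The reduced Burau representation $\psi$ and its value $\rho\colon B_3\to SL_2(\Z)$
at $t=-1$ are given by
\[
\psi(\s_1)=\begin{bmatrix}-t&1\\0&1\end{bmatrix},\quad
\psi(\s_2)=\begin{bmatrix}1&0\\t&-t\end{bmatrix},\quad
\rho(\s_1)=\begin{bmatrix}1&1\\0&1\end{bmatrix},\quad
\rho(\s_2)=\begin{bmatrix}1&0\\-1&1\end{bmatrix}.
\]
The first fact we quote is the formula~\cite{Birman,Jones}
\begin{equation}\label{jones}
V_{\hat\alpha}(t)=\bigl(-\sqrt t\,\bigr)^{[\alpha]}
\bigl(t+t^{-1}+\tr\psi(\alpha)\bigr),\qquad\alpha\in B_3 .
\end{equation}
The second is the isomorphism $B_3/\langle\Delta^2\rangle\cong PSL_2(\Z)$
\cite[Appendix~A]{KT}, in the form
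\begin{equation}\label{kernel}
\rho(\alpha)=\pm I\quad\Longrightarrow\quad
\alpha=\Delta^{2k}\text{ for some }k\in\Z .
\end{equation}
We will also use the evident identity
\begin{equation}\label{twist}
\tr\rho(\s_1^m\alpha)=a+d+mc\qquad\text{if}\quad
\rho(\alpha)=\begin{bmatrix}a&b\\c&d\end{bmatrix}.
\end{equation}

\begin{lem}\label{trace}
Let the closures of $\alpha_+,\alpha_-\in B_3$ have the same Jones polynomial.
\begin{itemize}
\item[\rm(i)] If $[\alpha_+]=[\alpha_-]$, then
$\tr\rho(\alpha_+)=\tr\rho(\alpha_-)$.
\item[\rm(ii)] If $[\alpha_+]=[\alpha_-]+4$, then
$\tr\rho(\alpha_+)=\tr\rho(\alpha_-)=1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate from~\eqref{jones}. For (ii), write $[\alpha_\pm]=e\pm2$
and $\tau_\pm=\tr\psi(\alpha_\pm)$. The closures of $\alpha_+^{-1}$ and
$\alpha_-^{-1}$ also have the same Jones polynomial, and
\[
\tr\psi(\alpha_\pm^{-1})=\tau_\pm/\det\psi(\alpha_\pm)=(-t)^{-e\mp2}\,\tau_\pm .
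\]
Applying~\eqref{jones} to the two braids, and then to their inverses, gives
\[
t^2\tau_+-\tau_-=t^{-1}-t^3,\qquad
t^4\tau_--t^{-2}\tau_+=(-t)^e\,(t^{-1}-t^3).
\]
Add $t^4$ times the first equation to the second, and cancel the factor
$t^{-1}-t^3$. The result is
\[
(1+t^4)\,\tau_+=-t\,\bigl(t^4+(-t)^e\bigr).
\]
Hence $\tau_+(-1)=1$, and the first equation gives $\tau_-(-1)=1$.
\end{proof}

\subsection{Some properties of everywhere equivalent words}

The implication (a)$\Rightarrow$(b) is trivial. We now prove (c)$\Rightarrow$(a).

\begin{lem}\label{easy}
The words in families $1$--$4$ give everywhere equivalent diagrams.
\end{lem}

\begin{proof}
In families 2--4 all $\beta'$ are conjugate. For family~4 this is clear. In
family~3, the switches within one syllable give the same braid, and any syllable
can be moved to any other by cyclic permutation and flip. In family~2, if
$\beta=\alpha\s_i\gamma$ is central, then
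$\alpha\s_i^{-1}\gamma=\alpha(\s_i^{-2}\beta)\alpha^{-1}$, which is conjugate to
$\s_1^{-2}\beta$.

In family~1 we show that every $\beta'$ closes to the unknot. Inversion followed
by the flip takes each of the five words to a cyclic permutation of itself and
exchanges positive and negative letters. So it suffices to switch negative
letters. Put $\kappa=\s_1\s_2\s_1^{-1}\s_2^{-1}$. The relation
$\s_1\s_2\s_1^m=\s_2^m\s_1\s_2$ gives $\kappa=\s_2^{-1}\s_1$ in $B_3$, as well as
the equalities in the following list, which is complete up to conjugacy.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ll}
\beta&\multicolumn{2}{l}{\beta'\text{ (a negative letter switched)}}\\ \hline
\s_1\s_2^{-1}&\s_1\s_2\\
(\s_1\s_2^{-1})^2&\s_1\s_2\s_1\s_2^{-1}=\s_2\s_1\\
\kappa&\s_1\s_2\s_1\s_2^{-1}=\s_2\s_1,&
 \s_1\s_2\s_1^{-1}\s_2=\s_2^{-1}\s_1\s_2^2\\
\kappa^2&\s_2\s_1\,\kappa=\s_2\s_1^2\s_2\s_1^{-1}\s_2^{-1},&
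 \s_2^{-1}\s_1\s_2^2\,\kappa=\s_1\s_2\\
\s_1\s_2^{-1}\s_1^{-2}\s_2^2&\s_1\s_2\s_1^{-2}\s_2^2=\s_2^{-2}\s_1\s_2^3,&
 \s_1\s_2^{-1}\s_1\s_1^{-1}\s_2^2=\s_1\s_2
\end{array}
\]
Each resulting word reduces cyclically to $\s_1\s_2$, whose closure is the unknot.
\end{proof}

It remains to prove (b)$\Rightarrow$(c). \emph{From now on $\beta$ satisfies
{\rm(b)}.} By Lemma~\ref{trace}, all matrices $\rho(\beta')$ have the same trace.
If $\beta$ is non-positive, both exponent sums $[\beta]\pm2$ occur, and this trace
is $1$.

\begin{defn}
For $\beta$ as in~\eqref{word}, put
\[
\beta_i=\s_1^{p_i}\s_2^{p_{i+1}}\cdots\s_2^{p_{i+n-1}},\qquad
M_i=\rho(\beta_i)=\begin{bmatrix}a_i&b_i\\c_i&d_i\end{bmatrix},\qquad
h_i=a_i-d_i .
\]
The braids $\beta_i$ are conjugate to $\beta$. We write $T=a_i+d_i$ for their
common trace.
\end{defn}

\begin{lem}\label{key}
There is an integer $q$ such that $\tr\rho(\beta')=T-2q$ for all $\beta'$, and
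for all $i$ we have $c_i=\e_iq$, $b_i=-\e_{i-1}q$ and
\begin{gather}
h_i+h_{i+1}=2q\,|p_i|,\label{sum}\\
h_i^2=T^2-4+4q^2\e_{i-1}\e_i .\label{square}
\end{gather}
\end{lem}

\begin{proof}
A switch in the $i$th syllable gives a conjugate of $\s_1^{-2\e_i}\beta_i$.
By~\eqref{twist} its trace is $T-2\e_ic_i$. Thus $q=\e_ic_i$ is independent of~$i$.

Let $N_i=\left[\begin{smallmatrix}p_i&-1\\1&0\end{smallmatrix}\right]$. Then
$N_iN_{i+1}=-\rho(\s_1^{p_i}\s_2^{p_{i+1}})$, and so
\begin{equation}\label{rot}
M_i=(-1)^{n/2}N_iN_{i+1}\cdots N_{i+n-1},\qquad N_iM_{i+1}=M_iN_i .
\end{equation}
The bottom row of the last equation reads
\[
a_{i+1}=p_ic_i+d_i,\qquad b_{i+1}=-c_i .
\]
This gives the formula for $b_i$. It also gives
$h_i+h_{i+1}=(T-2d_i)+(2a_{i+1}-T)=2p_ic_i$, which is~\eqref{sum}. Finally,
$h_i^2=T^2-4a_id_i=T^2-4-4b_ic_i$, which is~\eqref{square}.
\end{proof}

\section{Proof of the non-positive case}\label{nonpos}

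In this section $\beta$ has letters of both signs, so $\tr\rho(\beta')=1$ for
all $\beta'$.

\subsection{Initial restrictions}

First, $\beta$ is cyclically reduced. Otherwise we may assume, up to symmetries,
that $\beta=\s_1\s_1^{-1}\alpha$. The first two switches give $\s_1^{\mp2}\alpha$,
so~\eqref{twist} yields $a+d-2c=a+d+2c=1$ for the entries of $\rho(\alpha)$. Then
$c=0$, $a+d=1$ and $ad=1$, which is impossible in integers.

A cyclically reduced word with both signs involves both generators. So we can
write $\beta$ as in~\eqref{word} and apply Lemma~\ref{key}, with $T=2q+1$. Call
$i$ a \emph{sign change} if $\e_{i-1}\ne\e_i$. The number of sign changes modulo
$n$ is positive and even. Equation~\eqref{square} becomes
\begin{equation}\label{two}
h_i^2=\begin{cases}4q-3&\text{if $i$ is a sign change},\\
4q-3+8q^2&\text{otherwise}.\end{cases}
\end{equation}
In particular $q\ge1$. Put $g_i=h_i/q$, so that~\eqref{sum} reads
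\begin{equation}\label{gsum}
g_i+g_{i+1}=2|p_i| .
\end{equation}

\subsection{Syllable types}

\begin{lem}\label{local}
We have $q\in\{1,3\}$. Moreover, $g_i=\pm1$ if $i$ is a sign change, and $g_i=3$
otherwise. If $g_i=-1$, then $g_{i-1}=g_{i+1}=3$.
\end{lem}

\begin{proof}
Take a sign change $i$ and let $m=|p_i|$. By~\eqref{gsum} and~\eqref{two},
\[
4m(m-g_i)=g_{i+1}^2-g_i^2\in\{0,8\}.
\]
So $g_i=m$ or $g_i=m-2/m$. As $m$ is a positive integer, $|g_i|\ge1$ in both
cases. Hence $4q-3=h_i^2\ge q^2$, that is, $1\le q\le3$. The value $q=2$ would
give $h_i^2=5$, so $q\in\{1,3\}$ and $4q-3=q^2$.

Now~\eqref{two} says that $g_j=\pm1$ at sign changes and $g_j=\pm3$ elsewhere.
By~\eqref{gsum}, consecutive terms have positive sum. This excludes $-3$, and
forces both neighbours of a $-1$ to be $3$.
\end{proof}

The sequence $(g_1,\dots,g_n)$ therefore determines $\beta$ up to reflection. It
gives the lengths $|p_i|$ by~\eqref{gsum}, and $\e_i=\e_{i-1}$ exactly when
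$g_i=3$.

\subsection{Global conditions}

Let $\varphi=(1+\sqrt5)/2$. For $g=-1,\,1,\,3$ the number $(g+\sqrt5)/2$ equals
$\varphi^{-1},\,\varphi,\,\varphi^2$, respectively.

\begin{lem}\label{global}
We have $\displaystyle\prod_{i=1}^n\frac{g_i+\sqrt5}{2}=\varphi^{q+1}$.
\end{lem}

\begin{proof}
Since $(q,T)$ is $(1,3)$ or $(3,7)$, we have $T^2-4=5q^2$. Each $M_i$ thus has the
simple eigenvalue $\lambda=(T+q\sqrt5)/2=\varphi^{q+1}$. As $c_i\ne0$, its
eigenspace is spanned by
\[
v_i=\begin{bmatrix}\xi_i\\1\end{bmatrix},\qquad
\xi_i=\frac{\lambda-d_i}{c_i}=\e_i\,\frac{g_i+\sqrt5}{2}.
\]
By~\eqref{rot}, $N_iv_{i+1}$ lies in the $\lambda$-eigenspace of $M_i$. Its second
coordinate is $\xi_{i+1}$, so $N_iv_{i+1}=\xi_{i+1}v_i$. Since $v_{n+1}=v_1$, it
follows that
\[
\lambda v_1=M_1v_1=\pm N_1\cdots N_nv_{n+1}=\pm\,\xi_1\cdots\xi_n\,v_1 .
\]
Hence $\lambda=|\xi_1\cdots\xi_n|$.
\end{proof}

Join each $-1$ in the cyclic sequence $(g_i)$ to the $3$ before it. This cuts the
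sequence into blocks
\[
X=(3,-1),\qquad Y=(1),\qquad Z=(3),
\]
and by Lemma~\ref{local} an $X$ is never followed by a $Y$. Let $x,y,z$ be the
numbers of these blocks. The blocks contribute factors $\varphi$, $\varphi$ and
$\varphi^2$, respectively, to the product in Lemma~\ref{global}, so
\[
x+y+2z=q+1\in\{2,4\}.
\]
Here $x+y$ is the number of sign changes, so it is at least $2$.

If $z=0$, then blocks $X$ and $Y$ cannot both occur, and the sequence is $Y^{2k}$
or $X^{2k}$ with $k=1,2$. If $z>0$, then $z=1$ and $x+y=2$. Since $n=2x+y+1$ is
even, $x=y=1$, and the cyclic order must be $XZY$. Up to cyclic shift and
reflection, we are left with the following, where powers denote repetition.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{blocks}&(g_1,\dots,g_n)&(p_1,\dots,p_n)\\ \hline
Y^{2k}&(1,1)^k&(1,-1)^k\\
X^{2k}&(3,-1,3,-1)^k&(1,-1,-1,1)^k\\
XZY&(3,-1,3,1)&(1,-1,-2,2)
\end{array}
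\]
The exponent vector in the middle row is a cyclic shift of $(1,1,-1,-1)^k$. So
these are exactly the five words of family~1.

\section{Proof of the positive case}\label{pos}

Let $\beta$ be positive. If it is empty, it lies in family~2, and if it involves
only one generator, it lies in family~4 up to the flip. Otherwise write it as
in~\eqref{word} and apply Lemma~\ref{key}, with all $\e_i=1$.

If $q=0$, then $b_1=c_1=0$. A diagonal matrix in $SL_2(\Z)$ is $\pm I$, so
by~\eqref{kernel} the word $\beta$ represents a power of $\Delta^2$. This is
family~2.

If $q\ne0$, then~\eqref{square} gives $h_{i+1}=\pm h_i$, while~\eqref{sum} gives
$h_i+h_{i+1}\ne0$. So all $h_i$ are equal, and by~\eqref{sum} so are all $p_i$.
This is family~3, and Theorem~\ref{main} is proved. \qed

\begin{rem}
The Jones polynomial does not change when all components are reversed at once, so
the theorem also holds if links are compared up to this reversal. Orientations
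cannot be dropped altogether, although a remark at the end
of~\cite[Section~4.2]{St} suggests otherwise. Every switch in $\s_1^2\s_2^{-2}$
gives the split union of an unknot and a Hopf link. The Hopf link is positive for
some switches and negative for the others, so the results agree as unoriented
links, but the word is not in the list.
\end{rem}

\end{document}
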